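\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\g}{\gamma}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\GS}{\mathcal{GS}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\sumk}{\sum_{k=N+1}^{n}}
\newcommand{\toD}{\stackrel{\mathcal{D}}{\rightarrow}}
\newcommand{\toP}{\stackrel{\mathbb{P}}{\rightarrow}}

\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rque}{Remark}

\begin{document}

\title{A short proof of the convergence rates of R\'ev\'esz's regression estimator and of its averaged version}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mokkadem, Pelletier and Slaoui (2009) showed that averaging R\'ev\'esz's recursive kernel regression estimator gives an asymptotically normal estimator, which attains the rate $n^{2/5}$ wherever the density of the regressor is positive. They compare R\'ev\'esz's algorithm with an auxiliary one, and control the difference by an induction on almost sure bounds. We give a short proof which needs neither device. Up to a boundary term, both estimators are weighted sums of the same martingale differences and of a deterministic bias, and one elementary mean square inequality shows that only an independent part of these differences matters. This yields the central limit theorem and the law of the iterated logarithm for both estimators at once. The same representations give the uniform convergence rates, so that all six theorems of the original paper are recovered, some of them under fewer assumptions.
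\end{abstract}

\noindent
{\bf Key words and phrases:}\\
Recursive kernel regression; Stochastic approximation; Averaging; Central limit theorem.

\section{Introduction}

Stochastic approximation goes back to Robbins and Monro (1951), and R\'ev\'esz (1973, 1977) turned it into a method for estimating a regression function online. Let $(X,Y)$, $(X_1,Y_1),\ldots$ be independent pairs with the same distribution, let $f$ be the density of $X$, and set $r(x)=\bE(Y|X=x)$. Given a kernel $K$, a bandwidth $(h_n)$, a stepsize $(\g_n)$ and a nonrandom initial value $r_0(x)$, the generalized R\'ev\'esz's estimator is
\begin{equation}\label{algo}
r_n(x)=r_{n-1}(x)+\g_nZ_n(x)\left[Y_n-r_{n-1}(x)\right],\qquad
Z_n(x)=\frac1{h_n}K\left(\frac{x-X_n}{h_n}\right).
\end{equation}
R\'ev\'esz took $\g_n=1/n$; general stepsizes appear in Gy\"orfi et al. (2002). Following the averaging principle of Ruppert (1988) and Polyak (1990), Mokkadem, Pelletier and Slaoui (2009), hereafter MPS, chose positive weights $(q_n)$ and introduced
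\[
\bar r_n(x)=\frac1{Q_n}\sum_{k=1}^nq_kr_k(x),\qquad Q_n=\sum_{k=1}^nq_k .
\]
Their central result is the asymptotic normality of $\bar r_n(x)$, with no condition linking the stepsize to the unknown value $f(x)>0$ (Theorem~\ref{T4} below). It comes with five companion theorems on the weak, strong and uniform convergence rates of $r_n$ and $\bar r_n$.

The difficulty is that the coefficient $Z_n(x)$ of $r_{n-1}(x)$ in \eqref{algo} is random, with a variance that goes to infinity. MPS study an auxiliary algorithm in which this coefficient is replaced by $f(x)$. To return to $r_n$, they start from a polynomial bound on $r_n-r$ and improve it by induction, separately for bounded and unbounded $(n\g_n)$; the whole proof uses nineteen lemmas. Slaoui (2013) relies on the same comparison to study large and moderate deviations. A multivariate extension is given by Mokkadem and Pelletier (2016), whose proofs we have not been able to consult.

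Our first aim is to prove the pointwise theorems directly. We use two observations.
\begin{itemize}
\item Summing the one-step inequality for the mean square error gives $\sum_n\g_n\bE[r_{n-1}(x)-r(x)]^2<\infty$. By Kronecker's lemma, this alone makes the fluctuations of the coefficient $Z_n(x)$ almost surely negligible. No preliminary convergence rate is needed.
\item For suitable nonrandom weights, the sum defining $\bar r_n$ telescopes exactly. One limit theorem for weighted sums then applies to both $r_n$ and $\bar r_n$.
\end{itemize}
Our second aim is to deduce the uniform theorems from the same formulas. Here we use the fact that $r_n(x)$ is eventually a convex combination of $r_{n-1}(x)$ and $Y_n$, and we discretize only the final error.

The ingredients are classical. Summing a mean square recursion is the argument of Robbins and Monro (1951), and separating the noise at the target from the rest of the noise goes back at least to Sacks (1958). Our averaging weights are an infinite-horizon form of those of Polyak and Juditsky (1992). The closest work in spirit that we know is Cardot, C\'enac and Zitt (2012), who prove mean square rates and the asymptotic normality of an averaged kernel-weighted algorithm for conditional medians. Lemma~\ref{Ldet} is a variant of Lemma~1 of MPS, and the inequality behind Lemma~\ref{Lunif} is a simple form of those of Freedman (1975) and Dzhaparidze and van Zanten (2001); we prove both. Apart from textbook facts, the only result we quote is a law of the iterated logarithm for independent variables, which is needed only for Theorems~\ref{T2} and~\ref{T5}.

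Section~\ref{S2} states the six theorems, numbered as in the arXiv version of MPS. Section~\ref{S3} derives them from five lemmas, and Section~\ref{S4} proves these lemmas.

\section{Assumptions and main results}\label{S2}

We work with the regularly varying sequences of Galambos and Seneta (1973).

\begin{defi}
A positive nonrandom sequence $(t_n)$ belongs to $\GS(\tau)$ if $n(1-t_{n-1}/t_n)\to\tau$.
\end{defi}
Such a sequence satisfies $t_n=n^{\tau+o(1)}$, is eventually monotone if $\tau\neq0$, and
\begin{equation}\label{karamata}
\sum_{k\le n}t_k\sim\frac{nt_n}{1+\tau}\qquad\mbox{if }\tau>-1 .
\end{equation}
Indices add under products, and a sum of two such sequences has the larger of the two indices.

Let $g$ be the density of $(X,Y)$ and $g_j(s)=\int t^jg(s,t)dt$, so that $f=g_0$ and $r=g_1/g_0$. At a point $x$ with $f(x)>0$, we make the assumptions of MPS.
\begin{description}
\item(A1) $K$ is a bounded continuous probability density with mean zero and finite variance.
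\item(A2) $(\g_n)\in\GS(-\alpha)$ and $(h_n)\in\GS(-a)$, where $3/4<\alpha\le1$ and $(1-\alpha)/4<a<\alpha/3$. The sequence $(n\g_n)^{-1}$ has a finite limit $\xi$.
\item(A3) $i)$ $g(s,t)$ is of class $C^2$ in $s$.\\
$ii)$ $g_0,g_1,g_2$ are bounded and continuous at $x$, and $s\mapsto\int|t|^3g(s,t)dt$ is bounded.\\
$iii)$ For $j=0,1$, $\int|t^j\partial_sg(x,t)|dt<\infty$, and $\psi_j(s)=\int t^j\partial_s^2g(s,t)dt$ is bounded and continuous at $x$.
\end{description}

\begin{rque}\rm
As in the bias expansions of MPS, (A3) is understood to allow the integration in $t$ of Taylor's formula, that is, for $j=0,1$ and $u\in\bR$,
\begin{equation}\label{taylor}
g_j(x+u)=g_j(x)+u\int t^j\partial_sg(x,t)dt+\int_0^u(u-y)\psi_j(x+y)dy .
\end{equation}
This follows from Fubini's theorem whenever $\int|t^j\partial_s^2g(s,t)|dt$ is locally integrable in $s$. Some such reading is necessary for the bias to be $O(h_n^2)$. Indeed, if $\chi$ is a smooth bump on $[1,2]$, mixing a Gaussian density with a multiple of $\chi(|t/s|)$, smoothly cut off in $s$, respects the letter of (A3) at $x=0$ but creates a corner in $f$.
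\end{rque}

For the uniform results, $I$ is a bounded open interval with $\varphi=\inf_If>0$. The initial function $r_0$ is bounded on $I$, as is implicit in MPS, and we add:
\begin{description}
\item(A4) $K$ is Lipschitz, and $\bE\exp(t^*|Y|)<\infty$ for some $t^*>0$.
\end{description}
We set $s_n=\sum_{k=1}^n\g_k$ and
\[
m^{(2)}(x)=\frac{\psi_1(x)-r(x)\psi_0(x)}{2f(x)}\int z^2K(z)dz,\qquad
\sigma^2=f(x)\Var[Y|X=x]\int K^2(z)dz .
\]
Note that $\sigma>0$, since the law of $Y$ given $X=x$ has a density.

\subsection{Asymptotic behaviour of the generalized R\'ev\'esz's estimator}

Set
\[
\mu=\frac{f(x)m^{(2)}(x)}{f(x)-2a\xi},\qquad \Sigma^2=\frac{\sigma^2}{2f(x)-(1-a)\xi},
\]
with the convention that $0\cdot\mu=0$ even when $\mu$ is undefined.

\begin{theor}[Weak pointwise convergence rate of $r_n$]\label{T1}
Assume (A1)--(A3).
\begin{enumerate}
\item If $\g_n^{-1}h_n^5\to c\in[0,\infty[$ and $2f(x)>(1-a)\xi$, then
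$\sqrt{\g_n^{-1}h_n}\,(r_n(x)-r(x))\toD\mathcal N(\sqrt c\,\mu,\Sigma^2)$.
\item If $\g_n^{-1}h_n^5\to\infty$ and $f(x)>2a\xi$, then $h_n^{-2}(r_n(x)-r(x))\toP\mu$.
\end{enumerate}
\end{theor}

\begin{theor}[Strong pointwise convergence rate of $r_n$]\label{T2}
Assume (A1)--(A3).
\begin{enumerate}
\item If $\g_n^{-1}h_n^5/\ln s_n\to c\in[0,\infty[$ and $2f(x)>(1-a)\xi$, then almost surely
\[
\sqrt{\frac{\g_n^{-1}h_n}{2\ln s_n}}\,(r_n(x)-r(x))
\]
is bounded, with limit set $[\sqrt{c/2}\,\mu-\Sigma,\ \sqrt{c/2}\,\mu+\Sigma]$.
\item If $\g_n^{-1}h_n^5/\ln s_n\to\infty$ and $f(x)>2a\xi$, then $h_n^{-2}(r_n(x)-r(x))\to\mu$ a.s.
\end{enumerate}
\end{theor}

\begin{theor}[Strong uniform convergence rate of $r_n$]\label{T3}
Assume (A1)--(A4) at every $x\in I$. If $\varphi>\min\{(1-a)/2,2a\}\,\xi$, then
\[
\sup_{x\in I}|r_n(x)-r(x)|=O\left(\sqrt{\g_nh_n^{-1}}\,\ln n+h_n^2\right)\quad a.s.
\]
\end{theor}

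\subsection{Asymptotic behaviour of the averaged R\'ev\'esz's estimator}

Two more assumptions concern the averaged estimator.
\begin{description}
\item(A5) $n\g_n\to\infty$, that is, $\xi=0$.
\item(A6) $(q_n)\in\GS(-q)$, where $q<1-2a$ and $q<(1+a)/2$.
\end{description}
Set
\[
\bar\mu=\frac{1-q}{1-q-2a}\,m^{(2)}(x),\qquad
\bar\Sigma^2=\frac{(1-q)^2}{1+a-2q}\,\frac{\Var[Y|X=x]}{f(x)}\int K^2(z)dz .
\]

\begin{theor}[Weak pointwise convergence rate of $\bar r_n$]\label{T4}
Assume (A1)--(A3), (A5) and (A6).
\begin{enumerate}
\item If $nh_n^5\to c\in[0,\infty[$, then $\sqrt{nh_n}\,(\bar r_n(x)-r(x))\toD\mathcal N(\sqrt c\,\bar\mu,\bar\Sigma^2)$.
\item If $nh_n^5\to\infty$, then $h_n^{-2}(\bar r_n(x)-r(x))\toP\bar\mu$.
\end{enumerate}
\end{theor}

\begin{theor}[Strong pointwise convergence rate of $\bar r_n$]\label{T5}
Assume (A1)--(A3), (A5), (A6), and $n\g_n/\ln s_n\to\infty$.
\begin{enumerate}
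\item If $nh_n^5/\ln\ln n\to c\in[0,\infty[$, then almost surely
\[
\sqrt{\frac{nh_n}{2\ln\ln n}}\,(\bar r_n(x)-r(x))
\]
is bounded, with limit set $[\sqrt{c/2}\,\bar\mu-\bar\Sigma,\ \sqrt{c/2}\,\bar\mu+\bar\Sigma]$.
\item If $nh_n^5/\ln\ln n\to\infty$, then $h_n^{-2}(\bar r_n(x)-r(x))\to\bar\mu$ a.s.
\end{enumerate}
\end{theor}

\begin{theor}[Strong uniform convergence rate of $\bar r_n$]\label{T6}
Assume (A1)--(A6) at every $x\in I$. Then
\[
\sup_{x\in I}|\bar r_n(x)-r(x)|=O\left((nh_n)^{-1/2}\ln n+h_n^2\right)\quad a.s.
\]
\end{theor}

\begin{rque}\rm
These statements contain those of MPS, each of which implies $\xi<\infty$. The two parts of their Theorems 3 and 6 are the cases in which one of the two terms of our bound dominates. We do not use their restrictions $1-\alpha<a<(4\alpha-3)/2$ and $1-\alpha<a<\alpha-2/3$, their assumption (A4)~$iv)$, or the extra conditions on $\alpha$ in their Theorem 6. Their condition $n\g_n/\ln s_n\to\infty$ is needed only in Theorem~\ref{T5}. In the arXiv version of that theorem, the centre of the limit set is printed as $\sqrt c\,\bar\mu$; the correct value $\sqrt{c/2}\,\bar\mu$ is the one in their Lemma 9.
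\end{rque}

\section{Outlines of the proofs}\label{S3}

We usually drop the argument $x$, and $C$ denotes a nonrandom constant that may change from line to line. Fix $N\ge2$ such that $\g_nh_n^{-1}\sup K\le1/2$ for $n>N$. Let $\cF_n$ be generated by the first $n$ observations, and set
\[
e_n=r_n-r,\qquad \bar e_n=\bar r_n-r,\qquad v_n=\sqrt{\g_n/h_n},\qquad u_n=1/\sqrt{nh_n},
\]
\[
\eta_n=Z_n(Y_n-r),\qquad f_n=\bE Z_n,\qquad b_n=\bE\eta_n .
\]
Then \eqref{algo} reads
\begin{equation}\label{rec}
e_n=(1-\g_nf_n)e_{n-1}+\g_n(b_n+\zeta_n),\qquad
\zeta_n=(\eta_n-b_n)-(Z_n-f_n)e_{n-1}.
\end{equation}
Since $(Z_n,\eta_n)$ is independent of $\cF_{n-1}$, the $\zeta_n$ are martingale differences.

We have $\bE[Z_n^p\phi(Y_n)]=h_n^{1-p}\iint K^p(z)\phi(t)g(x-h_nz,t)\,dt\,dz$. Together with (A1), (A3), \eqref{taylor} and dominated convergence, this gives
\begin{equation}\label{mom}
\begin{gathered}
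f_n=f+O(h_n^2),\qquad b_n=h_n^2\,(fm^{(2)}+o(1)),\\
\bE Z_n^2=O(h_n^{-1}),\qquad h_n\Var(\eta_n)\to\sigma^2,\qquad \bE|\eta_n|^3=O(h_n^{-2}).
\end{gathered}
\end{equation}
In particular every $e_n$ is square integrable, and
\begin{equation}\label{condvar}
\bE[\zeta_n^2|\cF_{n-1}]\le Ch_n^{-1}(1+e_{n-1}^2).
\end{equation}
Assumption (A2) gives $2\alpha-a>1$, $\alpha+4a>1$ and $3\alpha-a>2$, so that
\begin{equation}\label{series}
\sum_n\left(\g_n^2h_n^{-1}+\g_nh_n^4+\g_n^{3/2}h_n^{-1/2}\right)<\infty .
\end{equation}
It also gives $1/n=O(\g_n)$, hence $s_n\to\infty$. Finally $(\alpha-a)\xi=(1-a)\xi$, because $\xi=0$ when $\alpha<1$.

The following lemma evaluates the nonrandom sums that we shall meet.

\begin{lemma}\label{Ldet}
Let $\lambda_n\to\lambda$, with $\g_n\lambda_n<1$ for $n>N$, and let $(t_n)\in\GS(-\tau)$, with $\kappa=\lambda-\tau\xi>0$. Set $T_n=t_n/\prod_{j=N+1}^n(1-\g_j\lambda_j)$. Then $(T_n)$ is eventually increasing, $\ln T_n\sim\kappa s_n$, and
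\[
\sumk\g_kT_k^p\sim\frac{T_n^p}{p\kappa}\quad(p=1,2),\qquad\qquad
\sum_{k\ge n}\frac{\g_k}{T_k}\sim\frac1{\kappa T_n}.
\]
\end{lemma}

\subsection{Two representations of the error}

Set $\Pi_n=\prod_{j=N+1}^n(1-\g_jf_j)$. Solving \eqref{rec} gives
\begin{equation}\label{rep1}
e_n=\Pi_n\left[e_N+\sumk\frac{\g_k}{\Pi_k}(b_k+\zeta_k)\right].
\end{equation}
Under (A5) and (A6), Lemma~\ref{Ldet} with $\lambda_n=f_n$ and $t_n=\g_n/q_n$ shows that
\begin{equation}\label{An}
A_n:=\frac1{\Pi_n}\sum_{j\ge n}q_j\Pi_j\sim\frac{q_n}{f\g_n}.
\end{equation}
By construction $A_k(1-\g_kf_k)=A_{k-1}-q_{k-1}$. Multiplying \eqref{rec} by $A_k$ therefore gives
\[
q_{k-1}e_{k-1}=A_{k-1}e_{k-1}-A_ke_k+\g_kA_k(b_k+\zeta_k).
\]
We sum over $k$ and obtain
\begin{equation}\label{rep2}
Q_n\bar e_n=R+\sumk\g_kA_k(b_k+\zeta_k)-(A_n-q_n)e_n,
\end{equation}
where $R=A_Ne_N+\sum_{j=1}^{N-1}q_je_j$ does not depend on $n$, and $0\le A_n-q_n\le A_n$.

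\subsection{Pointwise convergence rates}

The next lemma is the only a priori information on $e_n$ that we need. It is used to prove Lemma~\ref{Llim}, which applies to the martingales in both \eqref{rep1} and \eqref{rep2}.

\begin{lemma}\label{Lms}
Under (A1)--(A3), $\sup_n\bE e_n^2<\infty$ and $\sum_n\g_n\bE e_{n-1}^2<\infty$.
\end{lemma}

\begin{lemma}\label{Llim}
Assume (A1)--(A3). Let $(w_n)$ be a positive nonrandom sequence, and set
\[
M_n=\sumk w_k\zeta_k,\qquad V_n=\sumk w_k^2/h_k .
\]
If $V_n\to\infty$ and $w_n^2/h_n=O(\g_nV_n)$, then $M_n/\sqrt{V_n}\toD\mathcal N(0,\sigma^2)$, and almost surely $M_n/\sqrt{2V_n\ln\ln V_n}$ is bounded with limit set $[-\sigma,\sigma]$.
\end{lemma}

\subsubsection{Proof of Theorems~\ref{T1} and~\ref{T2}}

Take $w_k=\g_k/\Pi_k$, and write \eqref{rep1} as $e_n=\beta_n+\Pi_nM_n$, with $\beta_n=\Pi_n(e_N+\sumk w_kb_k)$. We apply Lemma~\ref{Ldet} with $\lambda_n=f_n$, so that $T_n=t_n/\Pi_n$.

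\paragraph{The bias.} Let $(t_n)\in\GS(-\tau)$ satisfy $f>\tau\xi$ and $h_n^2/t_n\to\ell<\infty$. Then $w_kb_k=\g_kT_k(\ell fm^{(2)}+o(1))$, and $\ell>0$ forces $\tau=2a$. Hence
\begin{equation}\label{bias}
\beta_n/t_n\to\ell\mu\quad a.s.
\end{equation}

\paragraph{The noise.} Suppose $2f>(1-a)\xi$, and take $t_n=v_n$. Then $w_k^2/h_k=\g_kT_k^2$, so that $V_n\sim T_n^2/(2f-(1-a)\xi)$ and $\ln\ln V_n\sim\ln s_n$. Lemma~\ref{Llim} applies and gives
\begin{equation}\label{noise}
\frac{\Pi_nM_n}{v_n}\toD\mathcal N(0,\Sigma^2),\qquad
\frac{\Pi_nM_n}{v_n\sqrt{2\ln s_n}}\ \mbox{ is a.s. bounded with limit set }[-\Sigma,\Sigma].
\end{equation}

\paragraph{Conclusion.} Part 1 of each theorem follows from \eqref{noise} and \eqref{bias}, the latter being used with $t_n=v_n$ and $t_n=v_n\sqrt{2\ln s_n}$ respectively. (We have $(\ln s_n)\in\GS(0)$, since $n\g_n=O(s_n)$.)

For Part 2 we take $t_n=h_n^2$ in \eqref{bias}, and must show that $\Pi_nM_n/h_n^2\to0$, in probability or almost surely respectively. If $2f>(1-a)\xi$, this follows from \eqref{noise}. Otherwise $4a\xi<2f\le(1-a)\xi$, so that $\alpha=1$ and $a<1/5$. By \eqref{condvar} and Lemma~\ref{Lms},
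\[
\sum_k\g_k^2h_k^{-4}\bE\zeta_k^2\le C\sum_k\g_k^2h_k^{-5}<\infty ,
\]
so $\sum_k\g_kh_k^{-2}\zeta_k$ converges a.s. Since $T_n=h_n^2/\Pi_n$ eventually increases to infinity, Kronecker's lemma gives $M_n=o(h_n^2/\Pi_n)$ a.s. \hfill$\Box$

\subsubsection{Proof of Theorems~\ref{T4} and~\ref{T5}}

Now take $w_k=\g_kA_k\sim q_k/f$. By \eqref{karamata}, \eqref{mom} and (A6),
\[
Q_n\sim\frac{nq_n}{1-q},\qquad
\frac1{Q_n}\sumk w_kb_k=h_n^2(\bar\mu+o(1)),\qquad
V_n\sim\frac{nq_n^2h_n^{-1}}{(1+a-2q)f^2}\to\infty .
\]
Thus $w_n^2/h_n=O(V_n/n)=O(\g_nV_n)$, and Lemma~\ref{Llim} applies. Moreover $\sigma\sqrt{V_n}/Q_n\sim\bar\Sigma u_n$ and $\ln\ln V_n\sim\ln\ln n$, so that
\begin{equation}\label{noisebar}
\frac{M_n}{Q_nu_n}\toD\mathcal N(0,\bar\Sigma^2),\qquad
\frac{M_n}{Q_nu_n\sqrt{2\ln\ln n}}\ \mbox{ is a.s. bounded with limit set }[-\bar\Sigma,\bar\Sigma].
\end{equation}
Since $Q_nu_n\to\infty$, \eqref{An} and \eqref{rep2} give
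\begin{equation}\label{expbar}
\bar e_n=\frac{M_n}{Q_n}+h_n^2(\bar\mu+o(1))+o(u_n)+O\left(\frac{|e_n|}{n\g_n}\right)\quad a.s.
\end{equation}
As $\xi=0$, \eqref{bias} with $t_n=h_n^2$ and \eqref{noise} hold without further conditions. Hence $e_n=O_{\bP}(v_n+h_n^2)$, and $e_n=O(v_n\sqrt{\ln s_n}+h_n^2)$ a.s. Now $v_n=u_n\sqrt{n\g_n}$. The last term of \eqref{expbar} is therefore $o(u_n+h_n^2)$ in probability, and almost surely if $n\g_n/\ln s_n\to\infty$. Since $h_n^2/u_n=\sqrt{nh_n^5}$, both theorems follow from \eqref{noisebar} and \eqref{expbar}. \hfill$\Box$

\subsection{Uniform convergence rates}

We assume (A1)--(A4) on $I$, and write $\|\cdot\|$ for the supremum norm on $I$. Both $r_n(x)$ and $\bar r_n(x)$ are affine in $r_0(x)$, so they lie between the values obtained from the constant initial functions $\pm\|r_0\|$. We may thus take $r_0$ constant.

By \eqref{taylor}, $g_0$ and $g_1$ are of class $C^1$, so $r$ is bounded and Lipschitz on $I$. The computation that gave \eqref{mom} then shows that $\|f_n-f\|+\|b_n\|=O(h_n^2)$, and that \eqref{condvar} holds uniformly on $I$. Set $H_n=\max_{k\le n}\|e_k\|$.

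\begin{lemma}\label{Lreg}
Almost surely, $H_n=O(\ln n)$, $\|\zeta_n\|=O(h_n^{-1}\ln n)$, and $e_n$ and $\bar e_n$ are Lipschitz on $I$ with constants $O(n)$.
\end{lemma}

Let $G_n\subset I$ be a nonrandom set of $O(n^2)$ points such that each point of $I$ is within $n^{-2}$ of $G_n$. By Lemma~\ref{Lreg}, replacing $I$ by $G_n$ changes the supremum of $|e_n|$ or $|\bar e_n|$ by $O(1/n)$. This is both $O(u_n)$ and $O(v_n)$, so it suffices to bound the errors on $G_n$.

\begin{lemma}\label{Lunif}
Let $0\le w_{k,n}(x)\le w_k$ be nonrandom weights, and let $(B_n)$ be a positive nonrandom sequence that eventually increases to infinity. If $\sumk w_k^2/h_k=O(B_n^2)$ and $w_n^2/h_n=O(\g_nB_n^2)$, then
\[
\max_{x\in G_n}\left|\sumk w_{k,n}(x)\zeta_k(x)\right|=O\left(B_n(\ln n+H_n^2)\right)\quad a.s.
\]
\end{lemma}

Below we apply Lemma~\ref{Ldet} with $\lambda_n=\inf_If_n\to\varphi$. Setting $P_n=\prod_{j=N+1}^n(1-\g_j\lambda_j)$, we have $\Pi_n(x)/\Pi_k(x)\le P_n/P_k$ for $N\le k\le n$ and $x\in I$.

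\subsubsection{Proof of Theorem~\ref{T3}}

Take $t_n=v_n+h_n^2/\ln n$ and $T_n=t_n/P_n$. Then $(t_n)\in\GS(-\tau)$ with $\tau=\min\{(\alpha-a)/2,2a\}$, and $\varphi>\tau\xi$ by assumption. In view of \eqref{rep1},
\[
\frac{|e_n(x)|}{P_n}\le\|e_N\|+\sumk w_k\|b_k\|+\left|\sumk w_{k,n}(x)\zeta_k(x)\right|,\qquad
w_{k,n}(x)=\frac{\g_k\Pi_n(x)}{P_n\Pi_k(x)}\le w_k=\frac{\g_k}{P_k}.
\]
Here $w_k\|b_k\|\le C\g_kT_k\ln k$ and $w_k^2/h_k\le\g_kT_k^2$. Lemma~\ref{Ldet}, and Lemma~\ref{Lunif} with $B_n=T_n$, give
\[
\|e_n\|=O\left(t_n(\ln n+H_n^2)\right)\quad a.s.
\]
Since $H_n=O(\ln n)$ and $\tau>0$, the right-hand side tends to zero. Hence $H_n$ is a.s. bounded, and the same estimate reads $\|e_n\|=O(t_n\ln n)$. \hfill$\Box$

\subsubsection{Proof of Theorem~\ref{T6}}

Since $\xi=0$, Theorem~\ref{T3} applies and $H_n$ is a.s. bounded. Lemma~\ref{Ldet} with $t_n=\g_n/q_n$ gives
\[
\|A_k\|\le P_k^{-1}\sum_{j\ge k}q_jP_j\le Cq_k/\g_k .
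\]
By \eqref{karamata} and (A6), Lemma~\ref{Lunif} applies with $w_{k,n}(x)=\g_kA_k(x)$, $w_k=Cq_k$ and $B_n=nq_nu_n$. Dividing \eqref{rep2} by $Q_n$, we get almost surely
\[
\|\bar e_n\|=O\left(u_n\ln n+h_n^2+\frac{v_n\ln n+h_n^2}{n\g_n}\right)=O\left(u_n\ln n+h_n^2\right).
\]
\hfill$\Box$

\section{Proof of Lemmas}\label{S4}

\subsection{Proof of Lemma~\ref{Ldet}}

Since $1/n=(\xi+o(1))\g_n$, we have
\[
\frac{T_{n-1}}{T_n}=\left(1+\frac{\tau+o(1)}n\right)(1-\g_n\lambda_n)=1-(\kappa+o(1))\g_n .
\]
Hence $(T_n)$ is eventually increasing, $\ln T_n\sim\kappa s_n\to\infty$, and $T_k^p-T_{k-1}^p\sim p\kappa\g_kT_k^p$ for every $p\ne0$. Sum this over $k\le n$ for $p=1,2$, and over $k\ge n$ for $p=-1$. \hfill$\Box$

\subsection{Proof of Lemma~\ref{Lms}}

For large $n$ we have $0<\g_nf_n<1$, and the convexity of the square gives
\[
\left[(1-\g_nf_n)e_{n-1}+\g_nb_n\right]^2\le(1-\g_nf_n)e_{n-1}^2+\g_nb_n^2/f_n .
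\]
Since $\zeta_n$ is a martingale difference, \eqref{rec}, \eqref{mom} and \eqref{condvar} yield
\[
\bE e_n^2\le\left(1-\g_nf_n+C\g_n^2h_n^{-1}\right)\bE e_{n-1}^2+C\left(\g_nh_n^4+\g_n^2h_n^{-1}\right).
\]
As $f_n-C\g_n/h_n\to f>0$, for large $n$ this implies
\[
\bE e_n^2-\bE e_{n-1}^2+\frac f2\,\g_n\bE e_{n-1}^2\le C\left(\g_nh_n^4+\g_n^2h_n^{-1}\right).
\]
Summing and using \eqref{series} gives both assertions. \hfill$\Box$

\subsection{Proof of Lemma~\ref{Llim}}

Write $M_n=S_n-D_n$, where
\[
S_n=\sumk\varepsilon_k,\qquad\varepsilon_k=w_k(\eta_k-b_k),\qquad D_n=\sumk w_k(Z_k-f_k)e_{k-1}.
\]
The martingale $\sumk V_k^{-1/2}w_k(Z_k-f_k)e_{k-1}$ is bounded in $L^2$, because
\[
\sum_k\frac{w_k^2}{V_k}\Var(Z_k)\,\bE e_{k-1}^2\le C\sum_k\g_k\bE e_{k-1}^2<\infty
\]
by Lemma~\ref{Lms}. It therefore converges a.s., and Kronecker's lemma gives $D_n=o(\sqrt{V_n})$ a.s.

It remains to prove the two assertions for $S_n$. The $\varepsilon_k$ are independent and centred. By \eqref{mom} and \eqref{series}, $\Var(S_n)\sim\sigma^2V_n$ and
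\begin{equation}\label{third}
\sum_k\frac{\bE|\varepsilon_k|^3}{V_k^{3/2}}\le C\sum_k(\g_kh_k)^{3/2}h_k^{-2}<\infty .
\end{equation}
By Kronecker's lemma, \eqref{third} implies Lyapounov's condition $\sumk\bE|\varepsilon_k|^3=o(V_n^{3/2})$, and the central limit theorem follows.

For the second assertion we use the following special case of the law of the iterated logarithm of Wittmann (1985).
\begin{quote}
\em Let $S_n$ be the partial sums of independent centred variables $\varepsilon_n$, and let $W_n=\Var(S_n)$. If $W_n\to\infty$, $W_{n+1}/W_n\to1$ and $\sum_n\bE|\varepsilon_n|^3/W_n^{3/2}<\infty$, then $\limsup_nS_n/\sqrt{2W_n\ln\ln W_n}=1$ a.s.
\end{quote}
It applies to $\pm S_n$, by \eqref{third} and since $V_{n-1}/V_n=1-O(\g_n)$. Thus $U_n=S_n/\sqrt{2V_n\ln\ln V_n}$ has a.s. upper limit $\sigma$ and lower limit $-\sigma$. Finally, \eqref{third} implies $\varepsilon_n/\sqrt{V_n}\to0$ a.s., so that $U_n-U_{n-1}\to0$ a.s. Every point of $[-\sigma,\sigma]$ is therefore a limit point of $(U_n)$. \hfill$\Box$

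\subsection{Proof of Lemma~\ref{Lreg}}

By (A4) and the Borel--Cantelli lemma, $Y_n=O(\ln n)$ a.s. The function $r_N$ is bounded and Lipschitz, as are $Z_1,\ldots,Z_N$. For $n>N$, $r_n(x)$ is a convex combination of $r_{n-1}(x)$ and $Y_n$, so that $\|r_n\|\le\max\{\|r_N\|,|Y_1|,\ldots,|Y_n|\}$. This gives the bound on $H_n$, and then, by \eqref{rec}, the bound on $\|\zeta_n\|$. Next,
\[
r_n(x)-r_n(y)=(1-\g_nZ_n(x))\,[r_{n-1}(x)-r_{n-1}(y)]+\g_n[Z_n(x)-Z_n(y)]\,[Y_n-r_{n-1}(y)] .
\]
The Lipschitz constant of $r_n$ thus exceeds that of $r_{n-1}$ by at most $O(\g_nh_n^{-2}\ln n)$, which is bounded since $2a<\alpha$. It is therefore $O(n)$, and so are those of the average $\bar r_n$ and of $e_n$ and $\bar e_n$. \hfill$\Box$

\subsection{Proof of Lemma~\ref{Lunif}}

Fix $n$ and $x\in G_n$. Set $d_k=w_{k,n}(x)\zeta_k(x)/B_n$ and $c_k=\bE[d_k^2|\cF_{k-1}]$. Since $1+u+u^2>0$ for all real $u$, the variable
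\[
L=\prod_{k=N+1}^n\frac{1+d_k+d_k^2}{1+c_k}
\]
is positive, and successive conditioning gives $\bE L=1$. Since $e^u\le1+u+u^2$ for $|u|\le1$, we have $L\ge\exp\sum_k(d_k-c_k)$ when $\max_k|d_k|\le1$. Markov's inequality, applied to $(d_k)$ and to $(-d_k)$, yields
\[
\bP\left[\max_k|d_k|\le1\ \mbox{ and }\ \Big|\sum_kd_k\Big|>\sum_kc_k+4\ln n\right]\le2n^{-4}.
\]
By the Borel--Cantelli lemma, almost surely, for all large $n$, this event occurs at no point of $G_n$.

By \eqref{condvar}, $\sum_kc_k\le C(1+H_n^2)$. By Lemma~\ref{Lreg}, $w_k\|\zeta_k\|=O(B_kv_k\ln k)=o(B_k)$ a.s. Since $(B_n)$ eventually increases to infinity, it follows that $\max_k|d_k|\to0$ a.s., uniformly in $x$. Hence, almost surely, $|\sum_kd_k|\le C(1+H_n^2)+4\ln n$ on all of $G_n$ for large $n$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{ccz} Cardot, H., C\'enac, P. and Zitt, P.-A. (2012), Recursive estimation of the conditional geometric median in Hilbert spaces, {\em Electron. J. Stat.}, {\bf 6}, 2535--2562.

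\bibitem{dvz} Dzhaparidze, K. and van Zanten, J.H. (2001), On Bernstein-type inequalities for martingales, {\em Stochastic Process. Appl.}, {\bf 93}, 109--117.

\bibitem{fr} Freedman, D.A. (1975), On tail probabilities for martingales, {\em Ann. Probab.}, {\bf 3}, 100--118.

\bibitem{gs} Galambos, J. and Seneta, E. (1973), Regularly varying sequences, {\em Proc. Amer. Math. Soc.}, {\bf 41}, 110--116.

\bibitem{gy} Gy\"orfi, L., Kohler, M., Krzy\.zak, A. and Walk, H. (2002), {\em A distribution-free theory of nonparametric regression}, Springer, New York.

\bibitem{mp} Mokkadem, A. and Pelletier, M. (2016), The multivariate R\'ev\'esz's online estimator of a regression function and its averaging, {\em Math. Methods Statist.}, {\bf 25}, doi:10.3103/S1066530716030017.

\bibitem{mps} Mokkadem, A., Pelletier, M. and Slaoui, Y. (2009), Revisiting R\'ev\'esz's stochastic approximation method for the estimation of a regression function, {\em ALEA Lat. Am. J. Probab. Math. Stat.}, {\bf 6}, 63--114; arXiv:0812.3973.

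\bibitem{po} Polyak, B.T. (1990), New method of stochastic approximation type, {\em Automat. Remote Control}, {\bf 51}, 937--946.

\bibitem{pj} Polyak, B.T. and Juditsky, A.B. (1992), Acceleration of stochastic approximation by averaging, {\em SIAM J. Control Optim.}, {\bf 30}, 838--855.

\bibitem{re1} R\'ev\'esz, P. (1973), Robbins-Monro procedure in a Hilbert space and its application in the theory of learning processes I, {\em Studia Sci. Math. Hung.}, {\bf 8}, 391--398.

\bibitem{re2} R\'ev\'esz, P. (1977), How to apply the method of stochastic approximation in the non-parametric estimation of a regression function, {\em Math. Operationsforsch. Statist., Ser. Statistics}, {\bf 8}, 119--126.

\bibitem{rm} Robbins, H. and Monro, S. (1951), A stochastic approximation method, {\em Ann. Math. Statist.}, {\bf 22}, 400--407.

\bibitem{ru} Ruppert, D. (1988), Efficient estimators from a slowly converging Robbins-Monro process, Tech. Rep. 781, School of Oper. Res. and Ind. Engrg., Cornell University.

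\bibitem{sa} Sacks, J. (1958), Asymptotic distribution of stochastic approximation procedures, {\em Ann. Math. Statist.}, {\bf 29}, 373--405.

\bibitem{sl} Slaoui, Y. (2013), Large and moderate deviation principles for averaged stochastic approximation method for the estimation of a regression function, arXiv:1304.7678.

\bibitem{wi} Wittmann, R. (1985), A general law of iterated logarithm, {\em Z. Wahrsch. Verw. Gebiete}, {\bf 68}, 521--543.

\end{thebibliography}
\end{document}
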